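\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Splitting of sub-static spaces without Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the splitting theorem of Colombo, Freitas, Mari and Rigoli for sub-static spaces containing a closed minimal hypersurface. One explicit deformation of the hypersurface replaces Busemann functions, Laplacian comparison, the strong maximum principle, elliptic regularity and the Bochner formula. We also give short proofs of their boundary inequality and of their Liouville theorem, correcting an exponent in the latter.
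\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rigidity of static spacetimes $(\R\times M,\,-u^2\di t^2+g)$ obeying the null energy condition. In terms of $(M,g)$ and the lapse $u$, that condition reads
\begin{equation}\label{substatic}
Q:=\Ric-\frac{\Hess u}{u}+\frac{\Delta u}{u}\,g\ \ge\ 0 .
\end{equation}

\begin{definition}
Let $(M^m,g)$, $m\ge3$, be connected and complete, with possibly empty boundary. Let $u\in C^\infty(M)$ vanish on $\partial M$ and be positive in the interior $\mathring M$. We call $(M,g,u)$ a \emph{sub-static triple} if \eqref{substatic} holds in $\mathring M$.
\end{definition}

\begin{definition}
An \emph{end} with respect to a closed hypersurface $\Sigma$ is a component $E$ of $M\setminus\Sigma$ whose closure is not compact. A curve or a sequence is \emph{divergent} if it eventually leaves every compact subset of $M$. The end is \emph{$u$-complete} if the integrals of $u$ and of $u^{-1}$, with respect to $g$-arclength, are infinite along every divergent curve in $\overline E$.
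\end{definition}

Colombo, Freitas, Mari and Rigoli \cite{CFMR} prove three theorems on sub-static triples, whose letters we keep. Our main object is their splitting theorem.

\begin{thmB}
Let $(M^m,g,u)$ be a sub-static triple and let $\Sigma\subset\mathring M$ be a closed, embedded, two-sided minimal hypersurface, with induced metric $g_\Sigma$.
\begin{itemize}
\item[(a)] If $\Sigma$ is connected and locally area minimizing, then it has a neighbourhood $(-\eps,\eps)\times\Sigma$ on which
\begin{equation}\label{split}
g=r(y)^2\,\di s^2+g_\Sigma,\qquad u(s,y)=r(y)\sigma(s)
\end{equation}
for positive functions $r$ and $\sigma$.
\item[(b)] If $E$ is a $u$-complete end with respect to $\Sigma$, then its topological boundary $\partial E$ is one component of $\Sigma$ and separates $E$ from $M\setminus E$. Moreover, $\overline E$ is an embedded copy of $[0,\infty)\times\partial E$ on which \eqref{split} holds.
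\end{itemize}
\end{thmB}

In (a), ``locally area minimizing'' means that no deformation within some neighbourhood of $\Sigma$ lowers the area. In (b), $\Sigma$ may be disconnected and nothing is assumed about the other ends.

The difficulty lies in (b), and our idea is as follows. Consider the rays that minimize the distance from $\Sigma$ in the optical metric $\bar g=u^{-2}g$. No ray can start at a point of negative mean curvature. If the starting points of rays did not fill a component of $\Sigma$, we could push $\Sigma$ into $E$ so that its mean curvature becomes negative near all of them. The new hypersurface would still emit a ray, necessarily from a nearby point, which is impossible. So the rays fill the end, and an ordinary differential inequality along each of them gives \eqref{split}.

The relation to earlier work is the following.
\begin{itemize}
\item For $u\equiv1$, part (b) is due to Kasue \cite{Kasue}; see also Croke and Kleiner \cite{CK}. Weighted and sub-static splitting theorems were proved by Wylie \cite{Wylie}, Sakurai \cite{Sakurai} (with a hypothesis amounting to $\inf u>0$), and Borghini and Fogagnolo \cite{BF}. Like the recent proof of the spectral splitting theorem in \cite{HW}, these arguments use Busemann functions.
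\item The proof in \cite{CFMR} establishes two Laplacian comparisons in the barrier sense, for the distances from a point and from $\Sigma$. It passes to a Busemann function by means of asymptotic rays, and then applies Calabi's maximum principle, elliptic regularity and the Bochner formula. Proposition \ref{key} below replaces this chain. It uses only the first variation of the mean curvature, and solves no differential equation. We have not found it in the literature, even for $u\equiv 1$.
\item Several ingredients are known. The flow and the monotonicity in Lemma \ref{mono} go back to Galloway \cite{Galloway}; see also \cite{Brendle}. Our proof of (a) is essentially that of \cite{Ambrozio,HMM,CFMR}, with a direct computation in place of \cite[Proposition 2.2]{Wylie}. Lemma \ref{focus} is Penrose's focusing argument \cite{Penrose}. The set of starting points of rays is also used in \cite{Sakurai}.
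\item Our deformation has two precedents. Weakly trapped surfaces are deformed into trapped ones, by a parabolic flow or a principal eigenfunction, in \cite{AM,GL}. Liu \cite{Liu} perturbs the metric in order to locate minimizers. Here the sign of the mean curvature is needed only near the starting points of rays, so an exponential function of Hopf's type suffices.
\end{itemize}

The other two theorems of \cite{CFMR} also have short proofs, independent of the above. The first extends inequalities of Boucher, Gibbons and Horowitz \cite{BGH} and of Chru\'sciel. We write $S$ for scalar curvature.

\begin{thmA}
Let $(M^m,g,u)$ be a compact sub-static triple with boundary components $\Sigma_1,\dots,\Sigma_l$, $l\ge1$. Suppose that $Q$ is $C^1$ up to $\partial M$ and that $S-\tr Q$ is constant. Then this constant is positive, $|\nabla u|$ is a constant $\kappa_i>0$ on $\Sigma_i$, and
\[
\sum_{i=1}^l\kappa_i^b\int_{\Sigma_i}\Big(S_{\Sigma_i}-\frac{m-2}{m}S-\frac2m\tr Q\Big)\ge0
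\qquad\text{for all } b\ge-\frac1{m-1}.
\]
Equality forces $M$ to be a round hemisphere and $Q\equiv0$.
\end{thmA}

The second extends a theorem of Reiris \cite{Reiris}. Here $\tau$ is the tension field.

\begin{thmC}
Let $(M^m,g,u)$ be a sub-static triple with compact or empty boundary. Let $\varphi:M\to(N,h)$ and $V:N\to\R$ be smooth, with
\[
Q\ge\varphi^*h,\qquad \Delta u=-V(\varphi)u,\qquad
u\tau(\varphi)+\di\varphi(\nabla u)=\tfrac{m-1}{2}\,u\,DV(\varphi).
\]
Suppose that $\inf V(\varphi)>-\infty$, that $(m-1)\Hess V+2Vh\ge-ah$ on $\varphi(M)$, and that $\mathrm{Sec}_N\le\kappa$, where $a\ge0$ and $0\le\kappa<\frac1{m-1}$. Then
\[
\sup_M|\di\varphi|^2\le\frac{am}{2(1-(m-1)\kappa)} .
\]
In particular, $\varphi$ is constant when $a=0$.
\end{thmC}

In the version of \cite{CFMR} that we used, the right-hand side carries an exponent $1/2$. This appears to be a misprint: the argument there gives the bound above, and the printed one is false (Remark \ref{exponent}).

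Section 2 contains two computations along the optical flow. Theorems B, A and C are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

For a hypersurface with $g$-unit normal $\nu$ we set $A(X,Y)=g(\nabla_X\nu,Y)$ and $H=\tr A$. Under a deformation with velocity $w\nu$, the induced metric $g_t$ and the mean curvature vary by the classical formulas
\begin{equation}\label{variation}
\partial_tg_t=2wA,\qquad \partial_tH=-Jw,\qquad
Jw:=\Delta_{g_t}w+\big(|A|^2+\Ric(\nu,\nu)\big)w .
\end{equation}
The \emph{optical flow} of a hypersurface $\Gamma\subset\mathring M$ is its normal exponential map for $\bar g$, namely $\Phi(t,y)=\overline{\exp}_y(t\,u\nu)$. Where $\Phi$ is a local diffeomorphism, the Gauss lemma gives $\Phi^*g=u^2\di t^2+g_t$, so the leaves move with velocity $u\nu$. The quantities $\nu,A,H$ always refer to $g$.

\begin{lemma}\label{mono}
Along the optical flow,
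\[
\partial_t\Big(\frac Hu\Big)=-|A|^2-Q(\nu,\nu)\le-\frac{H^2}{m-1}.
\]
\end{lemma}

\begin{proof}
Insert $\Delta_{g_t}u=\Delta u-\Hess u(\nu,\nu)-H\nu(u)$ into \eqref{variation} with $w=u$. This gives $\partial_tH=H\nu(u)-u\big(|A|^2+Q(\nu,\nu)\big)$. Now use $\partial_tu=u\,\nu(u)$.
\end{proof}

\begin{lemma}\label{product}
Let $\Gamma$ be connected and let $I\ni0$ be an interval. If $\Phi$ is a local diffeomorphism on $I\times\Gamma$ and all leaves are minimal, then \eqref{split} holds after a change of variable $s=s(t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{mono}, $A=0$ and $Q(\nu,\nu)=0$. In particular $g_t=g_0$. Let $X$ be tangent to a leaf. Since $Q\ge0$, we have $Q(\nu,X)=0$, and the Codazzi equation gives $\Ric(\nu,X)=0$. By \eqref{substatic} and $\nabla_X\nu=0$,
\[
0=\Hess u(\nu,X)=X(\nu(u))=X(\partial_t\ln u).
\]
Hence $u=r(y)\xi(t)$ and $\Phi^*g=r^2\xi^2\di t^2+g_0$. Take $s(t)=\int_0^t\xi$ and $\sigma(s(t))=\xi(t)$.
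\end{proof}

\section{Closed minimal hypersurfaces and splitting}

\begin{proof}[Proof of Theorem B(a)]
For small $|t|$, the leaves $\Sigma_t$ of the optical flow foliate a neighbourhood of $\Sigma$. By Lemma \ref{mono}, $tH\le0$. Since $\frac{\di}{\di t}|\Sigma_t|=\int_{\Sigma_t}uH$, some leaf has smaller area than $\Sigma$ unless $H\equiv0$. So $H\equiv0$, and Lemma \ref{product} applies.
\end{proof}

We turn to (b). Cut $M$ along $\Sigma$ and let $\hat E$ be the piece corresponding to $E$. The cut creates a closed minimal boundary $\Gamma\subset\hat E$, with one component for each side of a component of $\Sigma$ that faces $E$. Let $\nu$ point into $E$, and put
\[
E^*=\hat E\setminus\partial M,\qquad \rho=\di_{\bar g}(\,\cdot\,,\Gamma)\quad\text{on }E^*.
\]
Thus $E^*$ is a connected manifold with boundary $\Gamma$. The hypotheses do not exclude a priori that $E$ meets $\partial M$. The next lemma deals with this possibility; otherwise it is just the Hopf--Rinow and Arzel\`a--Ascoli theorems.

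\begin{lemma}\label{limit}
The space $(E^*,\bar g)$ is complete. Let $\gamma_j:[0,\ell_j]\to E^*$ be $\bar g$-unit speed curves starting in a fixed compact subset of $E^*$. Suppose that $\rho(\gamma_j(t))\ge t$ and that the endpoints $\gamma_j(\ell_j)$ diverge. Then a subsequence converges locally uniformly to a divergent curve $\gamma:[0,\infty)\to E^*$.
\end{lemma}

\begin{proof}
A curve $[0,1)\to E^*$ of finite $\bar g$-length is not divergent, by $u$-completeness, so it accumulates at some $q\in\hat E$. Near $q$ we have $g\le C\bar g$, so the curve converges to $q$. Also $|\di\ln u|_{\bar g}=|\nabla u|_g$ is bounded near $q$, so $u(q)>0$. This proves completeness. Closed $\bar g$-balls are therefore compact, $\ell_j\to\infty$, and a subsequential limit $\gamma$ exists.

Every component of $\partial M$ in $\hat E$ is compact, since otherwise it would contain a divergent curve along which $u=0$. Hence any compact $K\subset\hat E$ has a compact neighbourhood $U$ whose frontier misses $\partial M$: add to $K$ the finitely many components of $\partial M$ that it meets, and thicken slightly. Let $T$ be the maximum of $\rho$ on this frontier. For large $j$, the curve $\gamma_j$ ends outside $U$ and does not meet the frontier after time $T$. So it stays outside $U$ after time $T$, and $\gamma(t)\notin K$ for $t>T$.
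\end{proof}

Let $\Gamma'$ be either $\Gamma$ or a small positive normal graph over $\Gamma$, with normal pointing away from $\Gamma$. A \emph{ray from} $\Gamma'$ is a divergent $\bar g$-unit speed geodesic $\gamma:[0,\infty)\to E^*$ with $\di_{\bar g}(\gamma(t),\Gamma')=t$. Its \emph{foot} is $\gamma(0)$. A ray never returns to $\Gamma'$, so it cannot enter the compact collar between $\Gamma$ and $\Gamma'$. Being minimizing, it is a flow line of the optical flow of $\Gamma'$ and has no focal points.

Outside that collar $\rho\ge\di_{\bar g}(\,\cdot\,,\Gamma')$. Lemma \ref{limit} therefore applies to shortest curves from $\Gamma'$ to a divergent sequence of points, and also to long initial pieces of rays. This gives two facts.
\begin{itemize}
\item[(R1)] There is a ray from every $\Gamma'$.
\item[(R2)] A sequence of rays from such hypersurfaces, whose feet converge to $y\in\Gamma$, subconverges to a ray from $\Gamma$ with foot $y$.
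\end{itemize}
For (R2), note that the limit is $1$-Lipschitz, starts on $\Gamma$ and satisfies $\rho(\gamma(t))\ge t$, so it is minimizing.

\begin{lemma}\label{focus}
Along a ray from $\Gamma'$, including at its foot, the leaves of the optical flow have $H\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{mono}, $\theta=H/u$ satisfies $\theta'\le-u^2\theta^2/(m-1)$ along the ray. If $\theta(t_0)<0$, then $\theta$ stays negative and $(1/\theta)'\ge u^2/(m-1)$ for $t\ge t_0$. Hence
\[
\int_{t_0}^\infty u^2\,\di t\le\frac{m-1}{|\theta(t_0)|}.
\]
Since $u\,\di t$ is the element of $g$-arclength, this contradicts $u$-completeness.
\end{proof}

The following is the main step.

\begin{proposition}\label{key}
Some component of $\Gamma$ consists entirely of feet of rays.
\end{proposition}

\begin{proof}
Let $\Omega\subset\Gamma$ be the set of feet of rays from $\Gamma$. It is compact by (R2). Suppose that the open set $\Gamma\setminus\Omega$ meets every component of $\Gamma$. Take a Morse function on $\Gamma$ and move its finitely many critical points into $\Gamma\setminus\Omega$ by a diffeomorphism. We obtain a function $f$ with $\di f\ne0$ on $\Omega$. For large $k$, the positive function $w=e^{kf}$ satisfies
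\[
Jw=\big(k^2|\di f|^2+k\Delta_\Gamma f+|A|^2+\Ric(\nu,\nu)\big)\,w>0\qquad\text{on }\Omega .
\]
For small $\eps>0$, let $\Gamma_\eps$ be the graph $y\mapsto\exp_y(\eps w(y)\nu(y))$, and let $H_\eps(y)$ be its mean curvature at the point over $y$. Since $H_0=0$, formula \eqref{variation} gives $H_\eps/\eps\to-Jw$ uniformly on $\Gamma$ as $\eps\to0$.

By (R1) there is a ray from $\Gamma_\eps$, with foot over some $y_\eps\in\Gamma$. Along a sequence $\eps\to0$ we have $y_\eps\to y$, and $y\in\Omega$ by (R2). Lemma \ref{focus} now yields the contradiction
\[
0\le\frac{H_\eps(y_\eps)}{\eps}\longrightarrow-Jw(y)<0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Let $\Gamma^0$ be a component given by Proposition \ref{key}, and let $\Phi:[0,\infty)\times\Gamma^0\to E^*$ be its optical flow. Rays have no focal points, so $\Phi$ is a local diffeomorphism. It is proper because $\rho(\Phi(t,y))=t$. It is injective because two distinct rays that met would produce a shortest curve from $\Gamma$ with a corner. Its image is open and closed, so $\Phi$ is a diffeomorphism onto $E^*$, and $\Gamma=\Gamma^0$.

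Along each ray, $H/u$ starts at $0$, is non-increasing by Lemma \ref{mono}, and is non-negative by Lemma \ref{focus}. Hence $H\equiv0$, and Lemma \ref{product} gives \eqref{split} on $E^*$. Divergent curves have infinite $g$-length, so $s$ ranges over $[0,\infty)$. Thus $(E^*,g)$ is complete. Being dense in $\hat E$, it equals $\hat E$.

Finally, since $\Gamma$ is connected, exactly one side of exactly one component of $\Sigma$ faces $E$. That component is $\partial E$, it separates $E$ from $M\setminus E$, and the natural map $\hat E\to\overline E$ is an isometry.
\end{proof}

\begin{remark}
The proof of (b) needs only $H\le0$ on $\Gamma$: in Proposition \ref{key}, replace $H_\eps$ by $H_\eps-H_0$. For $u\equiv1$, this reproves Kasue's theorem for compact mean convex boundary in dimensions $m\ge3$.
\end{remark}

\section{The boundary inequality}

We integrate the same vector field as \cite{CFMR}, which originates in \cite{BGH,Shen}. Expressing it through the trace-free part of $\Ric-Q$ removes the need to study the level sets and the critical set of $u$.

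\begin{proof}[Proof of Theorem A]
Set
\[
\lambda=\frac{S-\tr Q}{m(m-1)},\qquad Z=\Ric-Q-(m-1)\lambda g,\qquad P=|\nabla u|^2+\lambda u^2 .
\]
The tensor $Z$ is trace-free and $C^1$ on $M$. The definition of $Q$ and its trace give
\begin{equation}\label{Z}
\Hess u+\lambda ug=uZ,\qquad \Delta u=-m\lambda u .
\end{equation}
Thus $m\lambda\int u^2=\int|\nabla u|^2$ and $\lambda>0$. On $\partial M$ we have $\Hess u=0$, and $\nabla u\neq0$ by Hopf's lemma. So $\partial M$ is totally geodesic, each $\kappa_i$ is a positive constant, and $P>0$ on $M$.

Take the divergence of \eqref{Z} and use $\diver\Hess u=\di\Delta u+\Ric(\nabla u,\cdot)$. This gives
\[
u\diver Z=Q(\nabla u,\cdot).
\]
In particular $Q(\nu,\nu)=0$ on $\partial M$, where $\nu=-\nabla u/\kappa_i$ is the outer normal. Let $X=P^{(b-1)/2}Z\nabla u$. By the Gauss equation $2\Ric(\nu,\nu)=S-S_{\Sigma_i}$,
\[
2g(X,\nu)=-2\kappa_i^bZ(\nu,\nu)=\kappa_i^b\Big(S_{\Sigma_i}-\frac{m-2}mS-\frac2m\tr Q\Big)\qquad\text{on }\Sigma_i .
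\]
Next, $\nabla P=2uZ\nabla u$ by \eqref{Z}, and $|Z\nabla u|^2\le\frac{m-1}m|Z|^2|\nabla u|^2$ because $Z$ is trace-free. Since $b-1\ge-\frac m{m-1}$, in $\mathring M$ we get
\[
P^{\frac{1-b}2}\diver X=\frac{Q(\nabla u,\nabla u)}u+u|Z|^2+(b-1)\frac{u|Z\nabla u|^2}P
\ge u|Z|^2\Big(1-\frac{|\nabla u|^2}P\Big)=\frac{\lambda u^3|Z|^2}P .
\]
The divergence theorem proves the inequality, and equality forces $Z\equiv0$. In that case $\Hess u=-\lambda ug$, with $u>0$ inside and $u=0$ on $\partial M$. By \cite[Lemma 3]{Reilly}, a compact manifold carrying such a function is a hemisphere of curvature $\lambda$. Then $Q=\Ric-(m-1)\lambda g=0$.
\end{proof}

\section{Maps with a potential}

The differential inequality \eqref{KO} below is the one used in \cite{CFMR}, following \cite{Reiris}. We replace the subsequent integral estimates by a barrier of Keller--Osserman type. A term $\eps\ln u$ keeps the maximum away from $\partial M$.

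\begin{proof}[Proof of Theorem C]
Put $L=\Delta+g(\nabla\ln u,\nabla\,\cdot\,)$ and $v=|\di\varphi|^2$. The hypotheses give
\begin{equation}\label{BE}
\Ric-\Hess\ln u\ \ge\ \Ric-\frac{\Hess u}u\ \ge\ \varphi^*h+V(\varphi)g .
\end{equation}
Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $\varphi^*h$. The Bochner formula for maps \cite{ES}, with the drift term added, yields
\begin{align*}
\tfrac12Lv&\ge\big\langle\nabla\big(\tau(\varphi)+\di\varphi(\nabla\ln u)\big),\di\varphi\big\rangle
+\langle\Ric-\Hess\ln u,\varphi^*h\rangle-\kappa\sum_{i\ne j}\mu_i\mu_j\\
&\ge-\tfrac a2v+(1+\kappa)\sum_i\mu_i^2-\kappa v^2 .
\end{align*}
Since $\sum\mu_i^2\ge v^2/m$, we obtain
\begin{equation}\label{KO}
Lv\ge\beta v^2-av,\qquad \beta=\tfrac2m\big(1-(m-1)\kappa\big).
\end{equation}

By \eqref{BE}, $\Ric-u^{-1}\Hess u\ge-mk^2g$ for some $k>0$. The weighted comparison theorem \cite{Qian} then gives $Ld_q\le mk\coth(kd_q)$ for the distance $d_q$ from a point $q$, away from its cut locus, on balls inside $\mathring M$.

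Let $d$ be the distance from $\partial M$, or from a point if $\partial M=\emptyset$. If $d(x)\ge1$, choose $q$ at distance $1/3$ from $x$ on a geodesic realizing $d(x)$. Then $d(q)+d_q$ is smooth near $x$ and touches $d$ from above at $x$. Set $\psi=\eta(d)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$, $0\le\eta'\le1$, and $\eta'=1$ on $[2,\infty)$. Then $\psi$ is proper, and $|\nabla\psi|\le1$, $L\psi\le C$ in the sense of upper barriers on $\mathring M$, for a constant $C>0$.

Fix $c>a/\beta$, and put $\delta=c(\beta c-a)>0$ and $\ell=\beta^{-1}\big(6+C^2/(\beta c)\big)$. On $\{\psi<R\}$ let $z=(R-\psi)^{-1}$ and $\zeta=c+\ell z^2$. In the same barrier sense,
\[
L\zeta\le\ell(6z^4+2Cz^3)\le\beta c\ell z^2+\beta\ell^2z^4\le\beta\zeta^2-a\zeta-\delta .
\]
Suppose that $v>\zeta$ somewhere in $\mathring M\cap\{\psi<R\}$. For $\eps>0$, the function $v-\zeta+\eps\ln u$ attains its maximum in this set. If $\eps$ is small, then $v>\zeta$ at the maximum point, because $\ln u$ is bounded above on the set. Since $L\ln u=-V(\varphi)$, at that point
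\[
0\ge(\beta v^2-av)-(\beta\zeta^2-a\zeta-\delta)-\eps V(\varphi)\ge\delta-\eps\max_{\{\psi\le R\}}V(\varphi).
\]
This is false for small $\eps$. Hence $v\le\zeta$. Let $R\to\infty$ and then $c\to a/\beta$.
\end{proof}

\begin{remark}\label{exponent}
Let $M$ be the unit sphere in $N=\R^{m+1}$, and take $u=1$, $\varphi(x)=\sqrt{m-1}\,x$ and $V(p)=m-\frac m{m-1}|p|^2$. The hypotheses of Theorem C hold with $\kappa=0$ and $a=2m$. Here $|\di\varphi|^2=m(m-1)$. This is below the bound $m^2$ but above its square root.
\end{remark}

\end{document}
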